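\documentclass[aps,prl,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}

\begin{document}

\title{Attenuated Tipping of Limit Cycles Obeys the Tracy--Widom Law and Can Be Detected Optimally}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A limit cycle destroyed in a fold bifurcation leaves behind a channel, or ``ghost'', which keeps trapping trajectories. Simulations of a forced oscillator have indicated that this ghost twists like the lost cycle, smooths the transition, and hides the tipping point from the usual indicators. We determine these effects for generic folds of periodically forced systems with weak noise. In the plane, the winding number measured over $n$ periods differs from a fixed integer by at most $1/(2n)$ on both sides of the fold. In any dimension, under a slow drift, the parameter value at which the system tips follows the Tracy--Widom law of random matrix theory, with an index $\beta$ proportional to the drift rate divided by the noise variance. Finally, the ghost can be told from the true cycle. A parabola fitted to the return map of one observable gives a test that needs no model and attains the smallest possible worst-case error. With $N$ visits at noise amplitude $\sigma$, it resolves the tipping point on the scale $\sigma^{4/3}/\sqrt N$, and we find the sharp constant.
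\end{abstract}

\maketitle

\section{Introduction}

Lakes, ice sheets and ocean currents can rest in more than one stable state, and a slow change of the environment may remove the state they currently occupy. Much effort has gone into anticipating such tipping points, mostly through the growth of variance and autocorrelation near a fold of equilibria \cite{Scheffer,Lenton}. Many of these systems are driven by seasonal or astronomical cycles. Their stable states are then oscillations, and the tipping point is a fold of limit cycles.

Medeiros, Caldas, Baptista and Feudel \cite{Medeiros} simulated this situation in the Duffing oscillator. Beyond the fold, trajectories are held in a channel of the kind known from intermittency \cite{Pomeau}, where they keep the winding number of the destroyed cycle. With noise the transition looks smooth, and records from its two sides look statistically alike. Noisy switching to the ghost of a cycle has since been analyzed in an axially symmetric model \cite{Ortega}. Recent algorithms identify ghosts of equilibria, but do not cover those of limit cycles \cite{Koch}.

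More is known for the scalar normal form of the fold, to which larger systems are usually reduced formally \cite{Dykman,Ritchie}. At a fixed parameter, the moments, scaling form and weak-noise limit of the passage time are available \cite{Sigeti,Lindner,Giacomin,Hathcock}. For a drifting parameter, Berglund and Gentz \cite{BG} proved that escape occurs early or late according to whether the noise variance is large or small compared with the drift rate. Approximations of the escape distribution in these two regimes were given in \cite{Miller,Herbert}, and moment expansions for noise on the slow variable in \cite{Bergeot}. To our knowledge, the distribution between the two regimes has not been identified.

On the side of data, quadratic terms in the drift have been used as precursors \cite{Sieber}, and the growth of the variance has been used to forecast the threshold \cite{Masuda}. Limits to the detection of an approaching instability have been studied in \cite{Boettiger,Costa}. These works address a state that still exists. We know of no sharp bound for deciding whether it has already been replaced by its ghost.

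In this paper we find the exact shape of the smoothed transition and the exact limit to its detection. Both results are proved for the full forced system, in any dimension, with noise that may be multiplicative or act on only some variables. We also prove the conservation of twisting observed in \cite{Medeiros}.

\section{Results}

Our guiding example is the oscillator of Ref.~\cite{Medeiros},
\begin{equation}
\ddot x+d\dot x-x+x^3=A\cos(\omega t)+\sigma\xi(t),
\label{duffing}
\end{equation}
where $\xi$ is white noise. Measuring time in forcing periods, we treat it as a case of the It\^o equation
\begin{equation}
d\bx=f(\bx,t,p)\,dt+\sigma g(\bx,t)\,dW,\qquad \bx\in\mathbb R^k .
\label{model}
\end{equation}
Here $W$ is a vector of independent Brownian motions, and $f$ and $g$ are smooth with period $1$ in $t$.

We assume that for $p=\sigma=0$ there is an orbit $\gamma(t)$ of period $1$ with a simple Floquet multiplier $1$, all other multipliers lying strictly inside the unit circle. Let $J(t)=D_\bx f(\gamma(t),t,0)$. Let $v$ and $u$ be periodic solutions of $\dot v=Jv$ and $\dot u=-J^{T}u$ with $u\cdot v=1$. Three averages along $\gamma$ describe the fold:
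\begin{equation}
a=\int_0^1 u\cdot\partial_pf\,dt,\qquad
b=\frac12\int_0^1 u\cdot D_\bx^2f[v,v]\,dt,\qquad
D=\int_0^1|g^Tu|^2dt .
\end{equation}
We assume that none vanishes, and choose the signs of $v$ and $p$ so that $a,b>0$. A stable cycle then exists for small $p<0$, and only its ghost for $p>0$. For Eq.~(\ref{duffing}) with $d>0$, the second multiplier is $e^{-2\pi d/\omega}$ and $D>0$ automatically, so we assume only that the fold is nondegenerate. The fold studied in \cite{Medeiros} has $p=A_{1c}-A$.

Write $\bx-\gamma=yv+z$ with $u\cdot z=0$, and let a subscript $n$ denote the value at the integer time $n$. The \emph{channel} is the region $|y|<\rho$, $\|z\|<\rho$ of this Poincar\'e section, and $n_*$ is the first integer time outside it. A \emph{visit} is a trajectory at fixed $p$, followed until $n_*$, that starts at $n=0$ with
\begin{equation}
-\rho/2\le y_0\le-\rho/4,\qquad \|z_0\|\le Ky_0^2 .
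\label{entry}
\end{equation}
This set surrounds a piece of the incoming branch of the center manifold. The large constant $K$ and the small constant $\rho$ are fixed in the {\bf Methods}, independently of $\sigma$.

Let us begin with the twisting. For $k=2$, let $\alpha(t)$ be the continuous polar angle of the separation between two trajectories driven by the same noise. The finite-time winding number over $n$ periods is $w_n=|\alpha(t_0+n)-\alpha(t_0)|/(2\pi n)$. Let $m$ be the absolute number of turns that $v(t)$ makes in one period.

\begin{theorem}
Let $k=2$ and let $g$ be independent of $\bx$. There is $\rho_1>0$ with the following property. If two distinct trajectories stay within $\rho_1$ of $\gamma$ for $n$ periods, while $|p(t)|\le\rho_1$, then for every noise path
\begin{equation}
|w_n-m|\le \frac1{2n}.
\end{equation}
\end{theorem}

That the winding number of the cycle itself is an integer at a fold is classical \cite{Parlitz}. The theorem extends this to every trapped pair of trajectories, with no averaging. It explains the plateau at $7.0$ found in \cite{Medeiros}, and shows that the plateau is the same on both sides of the tipping point.

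We now let the parameter drift. The Tracy--Widom variable $TW_\beta$ describes the largest eigenvalue of large random matrices with Dyson index $\beta$ \cite{TW}. It is defined for all $\beta>0$ in \cite{RRV}, whose normalization we use. Let $F_\beta$ be its distribution function.

\begin{theorem}
Let $p(t)=rt$, and fix a sufficiently small $p_0>0$. Start at time $n_0=-\lfloor p_0/r\rfloor$ on the stable cycle of the frozen parameter $rn_0$, and let $p_*=rn_*$ be the parameter at which the system tips. If $\sigma,r\to0$ with
\begin{equation}
\beta=\frac{4a\,r}{b\,D\,\sigma^2}
\end{equation}
fixed, then
\begin{equation}
\frac{(ab)^{1/3}}{r^{2/3}}\;p_*\ \longrightarrow\ -TW_\beta\qquad\text{in distribution.}
\end{equation}
\end{theorem}

The smooth curve that replaces the abrupt jump is therefore
\begin{equation}
\Prob(\text{still trapped at }p)\simeq F_\beta\!\left(-(ab)^{1/3}r^{-2/3}p\right).
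\label{curve}
\end{equation}
The fraction of trajectories that outlive their cycle is $F_\beta(0)$. For $\beta=1$ and $\beta=2$, the curve is explicit in terms of a Painlev\'e II transcendent \cite{TW}, and this fraction is $0.832$ and $0.969$, respectively \cite{Bornemann}.

By \cite[Theorem 1.3]{RRV}, as $s\to\infty$ we have $\log\Prob(TW_\beta>s)\sim-\frac23\beta s^{3/2}$ and $\log\Prob(TW_\beta<-s)\sim-\beta s^3/24$. In the original variables, the two tails of the limit law have the exponents
\begin{equation}
-\frac{8\,(a|p|)^{3/2}}{3\,b^{1/2}D\sigma^2}\quad(\text{tipping before }p<0),\qquad
-\frac{a^2p^3}{6D\sigma^2r}\quad(\text{survival until }p>0).
\end{equation}
The first is the Kramers exponent. The second measures how long noise can hold a trajectory in the ghost.

We next ask whether observations reveal the sign of a fixed $p$. Suppose that one scalar $X_n=X(\bx_n)$ is recorded per period, where $X$ is any smooth function with $\nabla X(\gamma(0))\cdot v(0)\ne0$. Fix a small fraction $\kappa>0$. For each visit, fit by least squares
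\begin{equation}
X_{n+1}-X_n\approx c_0+c_1X_n+c_2X_n^2,\qquad \kappa n_*\le n<(1-\kappa)n_*,
\end{equation}
and compute the \emph{opening}
\begin{equation}
\Theta=c_0c_2-c_1^2/4 .
\end{equation}
The opening is positive exactly when the fitted return map misses the diagonal. Given $N$ independent visits, the \emph{opening test} declares a ghost if
\begin{equation}
\sum_{i=1}^N n_{*,i}\,\Theta_i>0,
\end{equation}
and a stable cycle otherwise. It uses neither the equations nor the noise level.

To state its performance, let $S$ be the time that the diffusion $dZ=Z^2ds+dB$ takes to go from $-\infty$ to $+\infty$, where $B$ is a standard Brownian motion with $B(0)=0$. For independent copies $(S_i,U_i)$ of $(S,B(S))$ and $\mu>0$, define
\begin{equation}
\mathcal E_N(\mu)=\frac12\,\Exp\exp\Big(-\mu\Big|\sum_{i=1}^NU_i\Big|-\frac{\mu^2}2\sum_{i=1}^NS_i\Big).
\label{EN}
\end{equation}
The \emph{error} of a test is the average of its two probabilities of a wrong verdict.

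\begin{theorem}
Fix $N\ge1$ and $\mu>0$, and consider the two alternatives $p=\pm\mu\,(bD^2\sigma^4)^{1/3}/a$.

(i) For every system and observable as above, the error of the opening test tends to $\mathcal E_N(\mu)$ when $\sigma\to0$ and then $\kappa\to0$.

(ii) Every such system can be given a dependence on $p$, without changing $f(\cdot,\cdot,0)$, $g$, $a$, $b$ or $D$, for which every test has error at least $\mathcal E_N(\mu)-o(1)$ as $\sigma\to0$. This includes tests that know the equations, $\sigma$ and $\mu$, and observe all variables continuously during the visits.

(iii) We have $\mathcal E_N(\mu)\le\frac12(\Exp e^{-\mu^2S/2})^N$. Moreover, for $c>0$,
\begin{equation}
\lim_{N\to\infty}\mathcal E_N(c/\sqrt N)=\tfrac12\operatorname{erfc}\big(c\sqrt{\tau_0/2}\big),\qquad
\tau_0=(2/3)^{1/3}\,\Gamma(1/3)^2\approx6.27 .
\end{equation}
\end{theorem}

Thus the error decays exponentially with the number of visits. For large $N$, an error of $5\%$ is reached at the distance
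\begin{equation}
|p|\approx0.66\,\frac{(bD^2\sigma^4)^{1/3}}{a\sqrt N}
\label{resolution}
\end{equation}
from the tipping point, and no indicator can guarantee this error at a smaller distance. For Eq.~(\ref{duffing}), the worst case in (ii) is an added periodic force whose waveform is the velocity component of $u(t)$. The estimates behind (i) are uniform over the entry points (\ref{entry}). By the strong Markov property, (i) therefore also applies to successive visits in a single flickering record.

\section{Discussion}

We have turned the trapping scenario of Ref.~\cite{Medeiros} into three quantitative laws. The twisting is quantized, the smoothed transition has the Tracy--Widom shape, and the tipping point is hidden only within the distance (\ref{resolution}). The last result qualifies the conclusion that the two sides of the fold cannot be distinguished. The winding number is blind to the fold, but a scalar record sampled once per period suffices to reach the optimal error.

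The reason is that the fast entry into the channel and the fast exit from it reveal the curvature and the center of the return map with negligible error. Only the vertical offset of the parabola remains uncertain, just as if the model were known.

Theorems 2 and 3 are weak-noise limits, and we give no rate of convergence. Their accuracy at the noise levels used in \cite{Medeiros} remains to be examined. We take the existence of the fold as a hypothesis. We also do not treat the rate at which noise sends trajectories back to the channel, which depends on the global dynamics. Accordingly, Theorem 3(ii) concerns the information contained in the visits themselves.

\section{Methods}

\subsection{Poincar\'e Section and Reduction to the Channel}

Theorems 2 and 3 each involve a scale $\delta\to0$ for which $\eta^2=b^2D\sigma^2/\delta^3$ is fixed and $|\dot p|\le C\delta^3$. We set
\begin{equation}
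s_n=\delta n,\qquad Y_n=\frac{b\,y_n}{\delta},\qquad q_n=\frac{ab\,p_n}{\delta^2},\qquad
M(s)=\frac{b\sigma}{\delta}\int^{s/\delta}u\cdot g(\bx,t)\,dW .
\end{equation}
We modify $f$ and $g$ outside a fixed neighborhood of $\gamma$ so that they and their derivatives are bounded. The estimates below show that, with probability tending to one, the modified region is not reached before $n_*$. The martingale $M$ then satisfies $d\langle M\rangle/ds\le C$.

Let $\Phi(t,t')$ be the fundamental matrix of $J$. On the space $u(0)\cdot z=0$, choose a norm in which $\Phi(1,0)$ contracts by a factor $\lambda<1$. Put
\begin{equation}
\zeta_n=\sigma\sup_{n\le t\le n+1}\Big|\int_n^t\Phi(t',n)^{-1}g\,dW\Big|,\qquad h=\delta^{4/3}.
\end{equation}
We follow trajectories for at most $\delta^{-4}$ periods, and call $\mathcal G$ the event that $\zeta_n\le h$ in all of them. The exponential martingale inequality gives $\Prob(\mathcal G^c)\le C\delta^{-4}\exp(-c\,\delta^{-1/3})\to0$. Doob's inequality gives $\Exp\zeta_n^2\le C\delta^3$.

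\begin{lemma}
Choose $K$ large, then $\rho$ small, then $\delta$ small. Let $|p|\le\rho^2$ and $\ell_n=|p_n|+y_n^2+h$. If $\|z_n\|\le K\ell_n$ initially, then on $\mathcal G$ this holds up to $n_*$. Exit occurs only through $|y|\ge\rho$, and for $n<n_*$
\begin{gather}
Y_{n+1}-Y_n=\delta\,(q_n+Y_n^2+R_n)+M(s_{n+1})-M(s_n),\label{rec}\\
|R_n|\le C\,(|y_n|+|p_n|+\delta^{1/3})(1+|q_n|+Y_n^2)\le\tfrac1{100}(1+|q_n|+Y_n^2).\label{rem}
\end{gather}
\end{lemma}

\begin{proof}
The deviation $e=\bx-\gamma$ obeys $de=(Je+F)\,dt+\sigma g\,dW$, where $|F|\le C(|p|+\min\{|e|,|e|^2\})$ and
\[
F=p\,\partial_pf+\tfrac12D_\bx^2f[e,e]+O(|e|^3+|p||e|+p^2).
\]
Variation of constants and Gronwall's inequality give $|e(t)|\le C(|e_n|+|p_n|+\delta^3+\zeta_n)$ on $[n,n+1]$. Inserting this in the bound for $F$, we obtain on $\mathcal G$
\begin{equation}
|e(t)-\Phi(t,n)e_n|\le C\,(|p_n|+\delta^3+|e_n|^2+\zeta_n).
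\label{onestep}
\end{equation}

Suppose that $\|z_n\|\le K\ell_n$ and $|y_n|<\rho$. Then $\ell_n\le3\rho^2$, so $\|z_n\|^2\le\ell_n$ if $3K^2\rho^2\le1$. Equation (\ref{onestep}) yields
\[
|y_{n+1}-y_n|\le C_1\ell_n,\qquad \|z_{n+1}\|\le(\lambda K+C_1)\ell_n,\qquad |\ell_{n+1}-\ell_n|\le C_2\rho\,\ell_n,
\]
with $C_1,C_2$ independent of $K$ and $\rho$. If $K>C_1/(1-\lambda)$ and $\rho$ is small, then $\lambda K+C_1\le K(1-C_2\rho)$. Hence $\|z_{n+1}\|\le K\ell_{n+1}$, which completes the induction. In particular $\|z_n\|=O(K\rho^2)<\rho$ up to $n_*$.

The adjoint equation gives exactly $dy=u\cdot F\,dt+\sigma u\cdot g\,dW$. Since $e(t)=y_nv(t)+O(\ell_n)$, integration over one period gives
\[
y_{n+1}-y_n=ap_n+by_n^2+O\big((|y_n|+\ell_n)\ell_n+\delta^3\big)+\sigma\int_n^{n+1}u\cdot g\,dW .
\]
We rescale, using $|p_n|+y_n^2\le C\delta^2(|q_n|+Y_n^2)$, $h|y_n|\le C\delta^{7/3}|Y_n|$ and $h^2=\delta^{8/3}$. This gives (\ref{rec}) and the first bound in (\ref{rem}). Its constant does not depend on $\rho$, so the second bound holds for small $\rho$.
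\end{proof}

\subsection{Passage Through the Channel}

The variables
\begin{equation}
B(s_n)=(\delta/D)^{1/2}\int^n u\cdot g(\gamma(t),t)\,dW
\label{Bdef}
\end{equation}
have independent Gaussian increments of variance $\delta$. Joining them by independent Brownian bridges gives a standard Brownian motion $B$. We compare (\ref{rec}) with
\begin{equation}
dZ=(q(s)+Z^2)\,ds+\eta\,dB,
\label{riccati}
\end{equation}
where $q(s)$ is either $s$ or a constant, and $q_n=q(s_n)$. The angle $\theta=\arctan(Z-\eta B)$ satisfies the ordinary differential equation
\begin{equation}
\theta'=H(s,\theta,\eta B),\qquad H(s,\theta,M)=q(s)\cos^2\theta+(\sin\theta+M\cos\theta)^2 .
\label{angle}
\end{equation}
This equation is regular at $\theta=\pm\pi/2$, where $H=1+O(|\cos\theta|)$. It therefore defines solutions entering from $Z=-\infty$. The blow-up time $S$, at which $\theta$ crosses $\pi/2$, depends continuously on the initial angle. Moreover,
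\begin{equation}
Z(s)=\frac1{S-s}+O(1)\quad(s\uparrow S),\qquad Z(s)=-\frac1s+O(1)\quad(s\downarrow0),
\label{poles}
\end{equation}
where the second formula refers to entry from $-\infty$ at time $0$.

\begin{lemma}
Start in the setting of Lemma 1, at a bounded scaled time, with $-\rho/2\le y\le0$. Let $Z$ solve (\ref{riccati}) with the same initial value as $Y$, and set $M=B=0$ at that time. On any bounded interval of $s$, in probability and uniformly in the initial point,
\[
\max_{n\le n_*}\big|\arctan(Y_n-\eta B(s_n))-\theta(s_n)\big|\to0,\qquad s_{n_*}-S\to0 .
\]
Here $s_{n_*}$ and $S$ are truncated at the end of the interval.
\end{lemma}

\begin{proof}
We work on $\mathcal G\cap\{\sup|M|\le L\}$, whose probability is at least $1-C/L^2-o(1)$. Constants may depend on $L$. Put $V_n=Y_n-M(s_n)$ and $\theta_n=\arctan V_n$.

If $|V_n|$ exceeds a large constant, Lemma 1 gives $\frac12\delta V_n^2\le V_{n+1}-V_n\le2\delta V_n^2$. Also $\delta|V_n|\le2b\rho\le\frac14$ for small $\rho$. Hence
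\begin{equation}
\tfrac12\le V_{n+1}/V_n\le\tfrac32,\qquad 1/V_n-1/V_{n+1}\ge\delta/3 .
\label{outer}
\end{equation}
For the remaining values of $V_n$, the step is $O(\delta)$. Consequently, the trajectory cannot leave through $y\le-\rho$.

Call a step \emph{outer} if $|V_n|\ge\delta^{-1/2}$. By (\ref{outer}), the outer steps form at most one initial run and one final run, each of $O(\delta^{-1/2})$ steps. During these runs, both the total change of $\theta_n$ and the sum of $\delta H$ are $O(\delta^{1/2})$. At every other step $|y_n|\le C\delta^{1/2}$, so $|R_n|\le C\delta^{1/3}(1+V_n^2)$. Taylor's formula for the arctangent then gives
\[
\theta_{n+1}-\theta_n=\delta H(s_n,\theta_n,M(s_n))+O(\delta^{4/3}).
\]
Thus $\theta_n$ is an Euler scheme for (\ref{angle}), driven by $M$, with accumulated error $O(\delta^{1/3})$.

At grid points, $M-\eta B$ equals the martingale $(b\sigma/\delta)\int u\cdot[g(\bx,t)-g(\gamma,t)]\,dW$. Its quadratic variation is $O(\delta)$ per outer step and $O(\delta^2)$ per other step, hence $O(\delta^{1/2})$ in total. So $M-\eta B\to0$ uniformly up to the exit, in probability. Since $H$ is Lipschitz on bounded sets, the discrete Gronwall inequality proves the first claim.

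Finally, $\theta_n<\pi/2$ always, while $\theta_{n_*}=\pi/2-O(\delta)$. Since $\theta'\ge\frac12$ in a fixed neighborhood of $\pi/2$, the second claim follows. We conclude by letting $L\to\infty$.
\end{proof}

\subsection{Finite-Time Winding Number: Proof of Theorem 1}

We use a standard invariant-cone argument. Additive noise cancels in the separation $\Delta$ of the two trajectories, so $\dot\Delta=[J(t)+O(\rho_1)]\Delta$. By Liouville's formula, the second multiplier is $e^{-\nu}$ with $\nu>0$. Hence there is a periodic Floquet matrix $P(t)$, with first column $v(t)$ and positive determinant, such that $P^{-1}\Delta$ obeys a linear equation with matrix $\operatorname{diag}(0,-\nu)+O(\rho_1)$. The polar angle $\phi$ of $P^{-1}\Delta$ satisfies
\[
\dot\phi=-\tfrac\nu2\sin2\phi+O(\rho_1).
\]
For small $\rho_1$, it cannot cross $\pi/4$ modulo $\pi$ upward, nor $-\pi/4$ modulo $\pi$ downward. Therefore $|\phi(t)-\phi(t_0)|\le\pi$.

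Write $\alpha(t)=\arg v(t)+\Psi(t,\phi(t))$, where $\Psi(t,\phi)$ is the continuous angle from $v(t)$ to $P(t)(\cos\phi,\sin\phi)^T$, with $\Psi(t,0)=0$. The function $\Psi$ is periodic in $t$ and increasing in $\phi$, and $\Psi(t,\phi+\pi)=\Psi(t,\phi)+\pi$. Over $n$ periods, $\arg v$ changes by $\pm2\pi mn$ and $\Psi$ changes by at most $\pi$. Dividing by $2\pi n$ proves the theorem. \qed

\subsection{Tipping Under a Parameter Drift: Proof of Theorem 2}

Take $\delta=(abr)^{1/3}$. Then $q_n=s_n$, $\eta=2/\sqrt\beta$ and $(ab)^{1/3}r^{-2/3}p_*=s_{n_*}$. The initial cycle has $\|z\|=O(p_0)$ and $Y=-|s_{n_0}|^{1/2}[1+O(\sqrt{p_0})]$. Lemma 1 applies if $p_0$ is small compared with $\rho^2$.

\emph{Approach to the fold.} Let $\mathcal A_L$ be the event that, for every integer $j\ge L$, the oscillation of $M$ on $[-j-1,-j+1]$ is at most $\sqrt j/100$. Then $\Prob(\mathcal A_L^c)\le C\sum_{j\ge L}e^{-cj}$, uniformly in $\delta$. Say that the trajectory is \emph{on track at $-j$} if $|Y+\sqrt j|\le\sqrt j/6$ at the first grid point after $-j$. We claim that, on $\mathcal G\cap\mathcal A_L$ with $L$ large, being on track at $-j-1$ implies being on track at $-j$ for every $j\ge L$.

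Put $E_n=Y_n+\sqrt j$, so that initially $|E_n|\le\sqrt j/5$. While $|E_n|\le\sqrt j/4$, the drift in (\ref{rec}) is
\[
s_n+Y_n^2+R_n=-2\sqrt j\,E_n+E_n^2+R_n+O(1),\qquad |R_n|\le0.03\,j .
\]
Its size is at most $j$. If also $|E_n|\ge\sqrt j/10$, it points toward $E=0$ and has size at least $j/10$. Since $\delta\sqrt j\le\sqrt{abp_0}$ is small, one step changes $E_n$ by at most $\sqrt j/50$.

During a run of steps with $|E_n|\ge\sqrt j/10$, the sign of $E_n$ is therefore constant. After a scaled time $s$ in the run, $|E_n|$ is at most its starting value plus $\sqrt j/100-js/10$. An initial run thus stays below $0.21\sqrt j$ and ends within the time $2/\sqrt j<1$. Any later run starts below $0.12\sqrt j$ and stays below $0.13\sqrt j$. This proves the claim.

The first, incomplete, interval starts with $|E_n|<\sqrt j/10$ and is covered by the same argument. The trajectory is therefore on track at $-L$, and it has not left the channel, because $|y_n|\le C\sqrt{p_0}<\rho/4$ throughout.

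\emph{Loss of the initial condition.} Let $B$ be two-sided. Almost surely, $\eta B$ satisfies the oscillation bound for all $j$ above some random $j_0$, which we take large. The preceding argument applies to (\ref{riccati}) as well. A solution that is on track at $-L$ thus stays on track, and satisfies $Z\le-\frac12|s|^{1/2}$, until $-j_0$.

The difference of two such solutions obeys $(Z_1-Z_2)'=(Z_1+Z_2)(Z_1-Z_2)$, so it contracts at a rate of at least $|s|^{1/2}$. As $L\to\infty$, all of them converge to one solution $Z^*$, with $Z^*\le-\frac12|s|^{1/2}$ on $(-\infty,-j_0]$. By (\ref{angle}), their blow-up times converge to its blow-up time $S^*\le\infty$, uniformly over initial values on track. Applying Lemma 2 from time $-L$, and then letting $L\to\infty$, shows that $s_{n_*}\to S^*$ in distribution.

\emph{Identification of the law.} We use the following result of Ram\'irez, Rider and Vir\'ag \cite[Theorem 1.1 and Section 2]{RRV}. If $\hat B$ is a Brownian motion, then in distribution
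\begin{equation}
-TW_\beta=\inf_{\|\varphi\|_2=1}\Big\{\int_0^\infty(\varphi'^2+x\varphi^2)\,dx+\frac2{\sqrt\beta}\int_0^\infty\varphi^2\,d\hat B\Big\},
\label{RRV}
\end{equation}
where the last integral is defined by parts. The form is continuous on the space with $\varphi(0)=0$ and $\int[\varphi'^2+(1+x)\varphi^2]\,dx<\infty$. By density, the infimum may be taken over $C_c^1(0,\infty)$.

Ref.~\cite{RRV} also connects this law with a Riccati diffusion, which is injected at infinity at a given time and moves in a well that deepens. Tipping runs in the opposite direction, from the infinite past, and we relate it to (\ref{RRV}) by the classical ground-state identity. Define
\[
Q(\varphi)=\int\big(\varphi'^2-s\varphi^2+2\eta B\varphi\varphi'\big)\,ds,
\]
and let $\Lambda(t)$ be the infimum of $Q$ over $\varphi\in C_c^1(-\infty,t)$ with $\|\varphi\|_2=1$. The substitution $x=t-s$ in (\ref{RRV}) shows that $\Lambda(t)$ has the law of $-TW_\beta-t$. Since $(Z^*-\eta B)'=s+Z^{*2}$, integration by parts gives
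\begin{equation}
Q(\varphi)=\int(\varphi'+Z^*\varphi)^2ds\qquad\text{for }\varphi\in C_c^1(-\infty,S^*).
\label{ground}
\end{equation}
Hence $S^*>t$ implies $\Lambda(t)\ge0$.

Suppose instead that $S^*\le t$, and let $\psi=\exp(-\int^sZ^*)$. This function decays like $e^{-|s|^{3/2}/3}$ or faster at $-\infty$, and is $O(S^*-s)$ near $S^*$ by (\ref{poles}). Take a cutoff $\chi$ that rises from $0$ to $1$ on $[-L-1,-L]$ and returns to $0$ on $[S^*-2/L,S^*-1/L]$. Then (\ref{ground}) gives $Q(\chi\psi)=\int\chi'^2\psi^2ds=O(1/L)$, while $\|\chi\psi\|_2$ stays bounded below. Hence $\Lambda(t)\le0$. We have shown that, for every $t$,
\[
\Prob(-TW_\beta>t)\le\Prob(S^*>t)\le\Prob(-TW_\beta\ge t).
\]
So $S^*$ has the law of $-TW_\beta$. \qed

\subsection{Opening of the Channel: Proof of Theorem 3(i)}

Take $\delta=(b^2D\sigma^2)^{1/3}$, so that $\eta=1$. For the moment let $\mu$ have either sign, with $p=\mu\delta^2/(ab)$ and $q=\mu$. By Lemma 2, a visit converges to the solution $Z$ of (\ref{riccati}) entering from $-\infty$ at time $0$. Its duration $S$ is finite, with the known mean \cite[Eq.~(15)]{Hathcock}
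\begin{equation}
\Exp_\mu S=2^{1/3}\pi^2\big[\mathrm{Ai}^2(-2^{2/3}\mu)+\mathrm{Bi}^2(-2^{2/3}\mu)\big].
\label{mean}
\end{equation}
At $\mu=0$ this equals $\tau_0$. We first show that, in probability as $\sigma\to0$ and then $\kappa\to0$,
\begin{equation}
n_*\Theta/\delta-U\to0,\qquad U=\mu S+B(S).
\label{key}
\end{equation}

\emph{Error from the observable.} The opening is unchanged by affine changes of $X$. We may therefore replace $X_n$ by
\[
\tilde Y_n=\frac{b\,[X_n-X(\gamma(0))]}{\delta\,\nabla X(\gamma(0))\cdot v(0)}=Y_n+O\Big(\frac{\|z_n\|+y_n^2}{\delta}\Big).
\]
All sums below run over the retained steps, and $\Delta\tilde Y_n=\tilde Y_{n+1}-\tilde Y_n$. Let $I=[\kappa S,(1-\kappa)S]$. For fixed $\kappa$, Lemma 2 shows that $Y_n-Z(s_n)\to0$ uniformly over these steps. Hence $y_n=O(\delta)$ and $\|z_n\|=O(h)$ there, so $\tilde Y_n-Z(s_n)\to0$ as well, and $\max|\Delta\tilde Y_n|\to0$.

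Equation (\ref{onestep}) gives $|y_{n+1}-y_n|\le C\zeta_n+O(\delta^2)$ and $\|z_{n+1}\|\le\lambda\|z_n\|+C\zeta_n+O(\delta^2)$, where $C$ does not depend on $\kappa$. Young's convolution inequality then yields $\sum\|z_n\|^2\le C\sum\zeta_n^2+O(h^2)$. Therefore
\begin{equation}
\sum(\Delta\tilde Y_n)^2\le\Xi+o(1),\qquad \Xi=C\delta^{-2}\sum_{0\le n<n_*}\zeta_n^2 .
\label{qv}
\end{equation}
The variable $\Xi$ does not depend on $\kappa$. It is bounded in probability, because $\Exp\zeta_n^2\le C\delta^3$ and $\delta n_*\to S$.

\emph{Normal equations.} Write the fitted parabola as $\delta[\mu+\epsilon_0+\epsilon_1\tilde Y+(1+\epsilon_2)\tilde Y^2]$. Then, for $j=0,1,2$,
\[
\sum_{l=0}^2 I_{j+l}\,\epsilon_l=T_j,\qquad I_j=\delta\sum\tilde Y_n^j,\qquad
T_j=\sum\tilde Y_n^j\big[\Delta\tilde Y_n-\delta(\mu+\tilde Y_n^2)\big].
\]
We use the identities
\[
Y\Delta Y=\tfrac12\Delta(Y^2)-\tfrac12(\Delta Y)^2,\qquad
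Y^2\Delta Y=\tfrac13\Delta(Y^3)-Y(\Delta Y)^2-\tfrac13(\Delta Y)^3,
\]
together with (\ref{qv}) and It\^o's formula for $Z^2$ and $Z^3$. Up to terms that vanish as $\sigma\to0$, they give $I_j=\int_IZ^jds$ and
\[
T_0=\int_IdB,\qquad T_1=\int_IZ\,dB+O(S+\Xi),\qquad
T_2=\int_IZ^2dB+O\big((S+\Xi)\sup_I|Z|\big).
\]

Now let $\kappa\to0$, so that $T_0\to B(S)$. By (\ref{poles}), for large $L$ we have $|Z|\le L/\kappa$ on $I$ with probability close to one. On that event, $\int_IZ^jdB$ is an increment of the martingale $\int Z^j\mathbf 1\{|Z|\le L/\kappa,\ s<S\}\,dB$. For $j=1,2$, its total quadratic variation is $O(\kappa^{1-2j})$, again by (\ref{poles}). Thus $\kappa^{1/2}T_1$ and $\kappa^{3/2}T_2$ are bounded in probability.

The same expansions give
\[
I_0\to S,\qquad I_1=O(1),\qquad I_2\sim\frac2{\kappa S},\qquad I_3=O(1/\kappa),\qquad I_4\sim\frac2{3(\kappa S)^3},
\]
because the two poles cancel in the odd moments. With the weights $d_0=1$, $d_1=(\kappa S)^{1/2}$ and $d_2=(\kappa S)^{3/2}$, the matrix $(d_jd_lI_{j+l})$ tends to $\operatorname{diag}(S,2,2/3)$. The vector $(d_jT_j)$ stays bounded in probability. Hence $\epsilon_0\to B(S)/S$ and $\epsilon_1,\epsilon_2\to0$. Since $\Theta/\delta^2=(\mu+\epsilon_0)(1+\epsilon_2)-\epsilon_1^2/4$, this proves (\ref{key}).

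\emph{The limiting error.} Put $\tilde B(s)=B(s)+\mu s$. Then $dZ=Z^2ds+d\tilde B$ and $U=\tilde B(S)$. Let $\Prob_\mu$ be the law of the path up to $S$. By Girsanov's theorem,
\begin{equation}
d\Prob_\mu/d\Prob_0=\exp(\mu U-\mu^2S/2).
\label{girsanov}
\end{equation}

The law of $U$ has no atoms. To see this, take $s_0>0$ and a smooth $\varphi\ne0$ supported in $(s_0/2,s_0)$, and work on $\{S>s_0\}$. The shift $Z\mapsto Z+t\varphi$ preserves $S$ and changes $U$ by $-2t\int\varphi Z\,ds-t^2\int\varphi^2ds$. A given value of $U$ is thus attained for at most two values of $t$. By Fubini's theorem, for almost every $t$ the shifted path attains it with probability zero. Given the rest of the path, the piece on $(s_0/2,s_0)$ has a law equivalent to that of a Brownian bridge, so the shift preserves null sets. The unshifted path therefore attains that value with probability zero too. Now let $s_0\to0$.

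Return to $\mu>0$. By (\ref{key}) and the absence of atoms, the error of the opening test tends to
\begin{equation}
\tfrac12\Prob_\mu\Big(\sum U_i<0\Big)+\tfrac12\Prob_{-\mu}\Big(\sum U_i>0\Big).
\label{err}
\end{equation}
By (\ref{girsanov}), this equals $\mathcal E_N(\mu)$. \qed

\subsection{Bound on All Tests: Proof of Theorem 3(ii) and (iii)}

We follow the usual likelihood approach to inference for diffusions \cite{Kutoyants}, with the family
\begin{equation}
f^\sharp(\bx,t,p)=f(\bx,t,0)+\frac{pa}{D}\,g(\bx,t)\,g(\gamma(t),t)^Tu(t).
\end{equation}
It has the same $a$, $b$ and $D$ as $f$. Its trajectory at parameter $p$ is the trajectory at $p=0$ driven by
\[
\tilde W(t)=W(t)+\frac{pa}{D\sigma}\int_0^tg(\gamma(t'),t')^Tu(t')\,dt'.
\]
All data from a visit are thus functions of the entry point and of $\tilde W$ up to $n_*$. Giving these to the observer can only lower the optimal error.

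For $p=\pm\mu\delta^2/(ab)$, replacing $W$ by $\tilde W$ in (\ref{Bdef}) gives $\tilde B(s_n)=B(s_n)\pm\mu s_n$. On $\{n_*<\infty\}$, the Cameron--Martin formula shows that the law of the stopped path $\tilde W$ has density
\[
\exp\big(\pm\mu\tilde B(s_{n_*})-\mu^2s_{n_*}/2\big)
\]
with respect to its law at $p=0$. The event $n_*=\infty$ has vanishing probability under both alternatives, by Lemma 2 and (\ref{mean}).

For $N$ visits, the likelihood ratio of the two alternatives is $\exp[2\mu\sum_i\tilde B_i(s_{n_{*,i}})]$. By the Neyman--Pearson lemma, the test with the smallest error uses the sign of this sum. By Lemma 2, the sum converges in distribution to $\sum U_i$ under $\Prob_{\pm\mu}$. The smallest error therefore tends to (\ref{err}), which proves (ii).

The inequality in (iii) follows by dropping the first term in the exponent of (\ref{EN}). At $\mu=0$, Wald's identities give $\Exp U=0$ and $\Exp U^2=\Exp S=\tau_0$. Hence $N^{-1}\sum S_i\to\tau_0$, and $N^{-1/2}\sum U_i$ converges in distribution to $\sqrt{\tau_0}\,G$ with $G$ standard normal. The integrand in (\ref{EN}) is bounded and continuous, so
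\[
\mathcal E_N(c/\sqrt N)\to\tfrac12\,\Exp\,e^{-c\sqrt{\tau_0}|G|-c^2\tau_0/2}=\tfrac12\operatorname{erfc}\big(c\sqrt{\tau_0/2}\big).
\]
This completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{Scheffer} M. Scheffer \emph{et al.}, Nature {\bf 461}, 53 (2009).
\bibitem{Lenton} T. M. Lenton, Nat. Clim. Change {\bf 1}, 201 (2011).
\bibitem{Medeiros} E. S. Medeiros, I. L. Caldas, M. S. Baptista, and U. Feudel, \emph{Trapping phenomenon attenuates tipping points for limit cycles}, arXiv:1610.01656.
\bibitem{Pomeau} Y. Pomeau and P. Manneville, Commun. Math. Phys. {\bf 74}, 189 (1980).
\bibitem{Ortega} I. Ortega-Piwonka, J. Used, J. M. Seoane, and M. A. F. Sanju\'an, arXiv:2610.23235.
\bibitem{Koch} D. Koch and A. P. Nandan, arXiv:2604.05194.
\bibitem{Dykman} M. I. Dykman and M. A. Krivoglaz, Physica A {\bf 104}, 480 (1980).
\bibitem{Ritchie} P. Ritchie, \"O. Karabacak, and J. Sieber, arXiv:1709.02645.
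\bibitem{Sigeti} D. Sigeti and W. Horsthemke, J. Stat. Phys. {\bf 54}, 1217 (1989).
\bibitem{Lindner} B. Lindner, A. Longtin, and A. Bulsara, Neural Comput. {\bf 15}, 1761 (2003).
\bibitem{Giacomin} G. Giacomin and M. Merle, arXiv:1307.4255.
\bibitem{Hathcock} D. Hathcock and J. P. Sethna, Phys. Rev. Research {\bf 3}, 013156 (2021); arXiv:1902.07382.
\bibitem{BG} N. Berglund and B. Gentz, \emph{Noise-Induced Phenomena in Slow-Fast Dynamical Systems} (Springer, 2006), Sec.~3.3.
\bibitem{Miller} N. J. Miller and S. W. Shaw, Phys. Rev. E {\bf 85}, 046202 (2012).
\bibitem{Herbert} C. Herbert and F. Bouchet, Phys. Rev. E {\bf 96}, 030201 (2017).
\bibitem{Bergeot} B. Bergeot, N. Berglund, and I. Zogheib, arXiv:2512.10460.
\bibitem{Sieber} J. Sieber and J. M. T. Thompson, Phil. Trans. R. Soc. A {\bf 370}, 1205 (2012).
\bibitem{Masuda} N. Masuda, arXiv:2602.10817.
\bibitem{Boettiger} C. Boettiger and A. Hastings, arXiv:1204.6231.
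\bibitem{Costa} M. Costa, K. Hoshisashi, F. Morone, T. Rogers, and P. Barucca, arXiv:2606.23644.
\bibitem{Parlitz} U. Parlitz and W. Lauterborn, Z. Naturforsch. A {\bf 41}, 605 (1986).
\bibitem{TW} C. A. Tracy and H. Widom, Commun. Math. Phys. {\bf 159}, 151 (1994); {\bf 177}, 727 (1996).
\bibitem{RRV} J. A. Ram\'irez, B. Rider, and B. Vir\'ag, J. Amer. Math. Soc. {\bf 24}, 919 (2011); arXiv:math/0607331.
\bibitem{Bornemann} F. Bornemann, Markov Process. Related Fields {\bf 16}, 803 (2010).
\bibitem{Kutoyants} Yu. A. Kutoyants, \emph{Statistical Inference for Ergodic Diffusion Processes} (Springer, 2004).
\end{thebibliography}

\end{document}
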